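\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Knutson's conjecture for the symmetric group]{Irreducible characters of the symmetric group divide the regular character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every irreducible character of $S_n$ divides the regular character in the ring of virtual characters. This proves Knutson's conjecture for the symmetric groups. We also prove it for all classical Weyl groups, and show that for alternating groups it fails infinitely often, but never by more than a factor of $2$.
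\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

By a theorem of Frobenius, the degree of an irreducible character $\chi$ of a finite group $G$ divides $|G|$. In 1973, Knutson~\cite{Knutson} conjectured that this divisibility already takes place in the ring $R(G)$ of virtual characters: there should be some $\psi\in R(G)$ for which $\chi\psi$ is the regular character $\reg_G$. Savitskii found that this is false for $\mathrm{SL}_2(5)$ (see the account in~\cite{Duro1}), and the problem became that of deciding for which groups it is true. Mart\'in Duro~\cite{Duro1,Duro2} measured the failure by the \emph{Knutson index} $K(G)$, the least positive integer $m$ such that every irreducible character of $G$ divides $m\reg_G$. His computations with symmetric and alternating groups of small degree suggested that
\begin{enumerate}
\item $K(S_n)=1$ for every $n$,
\item and $K(A_n)$ is always $1$ or $2$, with both values occurring.
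\end{enumerate}
To our knowledge, both statements have remained open for general $n$. We prove them here.

\begin{theorem}\label{thm:main}
For every $n$ and every irreducible character $\chi$ of $S_n$, there is a virtual character $\psi$ of $S_n$ with $\chi\psi=\reg_{S_n}$.
\end{theorem}

The proof constructs $\psi$ explicitly from the hook lengths of the partition labelling $\chi$. The same construction applies to several related families.

\begin{theorem}\label{thm:weyl}
Let $G$ be either a wreath product $A\wr S_n$ with $A$ a finite abelian group, or the Weyl group of type $D_n$. Then $K(G)=1$. In particular, Knutson's conjecture holds for all Weyl groups of classical type.
\end{theorem}

\begin{theorem}\label{thm:alt}
For all $n\geq 2$ we have $K(A_n)\in\{1,2\}$. If $n=12+k(k+1)/2$ with $k\geq 0$, then $K(A_n)=2$.
\end{theorem}

Giannelli, Law and McDowell~\cite{GLM} showed that, for a prime $\ell$, the power of $\ell$ dividing the degree of an irreducible character of $S_n$ is determined by its zeros of $\ell$-power order. For $A_n$ they found an ambiguity at the prime $2$. Theorem~\ref{thm:main} allows us to compare an irreducible character with an arbitrary virtual character, given only an inclusion of zero sets.

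\begin{corollary}\label{cor:zeros}
Let $\chi$ be an irreducible character of $S_n$, and let $\ell$ be a prime. Suppose that $\theta\in R(S_n)$ vanishes at every element of $\ell$-power order at which $\chi$ vanishes. Then every power of $\ell$ dividing $\chi(1)$ also divides $\theta(1)$.
\end{corollary}

The Knutson index also led Mart\'in Duro to ask when every non-identity column of the character table of $S_n$ contains a zero. Defant, Hariharan, Lau and Ono~\cite{DHLO} recently bounded the number of zero-free columns, and left open whether the identity column is the only one for infinitely many $n$. This has a short answer, which combines with Theorem~\ref{thm:main} as follows.

\begin{corollary}\label{cor:lcm}
Let $n$ be one of the infinitely many positive integers that are both square and triangular. Then every non-identity column of the character table of $S_n$ contains a zero. Moreover, the virtual characters divisible by all the irreducible characters of $S_n$ are exactly the integer multiples of $\reg_{S_n}$.
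\end{corollary}

We do not determine the full set of $n$ with $K(A_n)=2$, nor do we treat the exceptional Weyl groups. The first question appears to depend on zeros that arise from cancellation in the Murnaghan--Nakayama rule, and little is known about these.

\medskip

\noindent{\bf Attribution.} The idea of turning missing hooks into divisibility by prime powers, through congruences between columns, is taken from Peluse and Soundararajan~\cite{PS}. Such congruences are studied further by Harman and Mundinger~\cite{HM}. Lemma~\ref{lem:stanley} is Stanley's vanishing criterion, in the notation of~\cite{PSzeros}. The symmetric functions $q_m$ below are the classical Witt vector coordinates, studied by Reutenauer~\cite{Reutenauer}.

\section{Proof outline}\label{sec:outline}

Write $\chi^\lambda$ for the irreducible character of $S_n$ labelled by the partition $\lambda$. For a class function $\theta$, write $\theta(\mu)$ for its value on permutations of cycle type $\mu$, and $\theta(1)$ for its value at the identity. Let $H_\lambda$ be the product of the hook lengths of $\lambda$, so that $\chi^\lambda(1)=n!/H_\lambda$. The equation $\chi^\lambda\psi=\reg_{S_n}$ says that $\psi(1)=H_\lambda$, and that $\psi$ vanishes on every other class where $\chi^\lambda$ does not. The difficulty is that the values of a virtual character are tied together by congruences. The only room for satisfying them is on the classes where $\chi^\lambda$ vanishes.

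In their work on Miller's conjecture, Peluse and Soundararajan~\cite{PS} play such congruences against zeros. Replacing $\ell^r$ parts of size $m$ in $\mu$ by $\ell^{r-1}$ parts of size $\ell m$ preserves character values modulo $\ell^r$. If $\lambda$ lacks the hooks needed to remove the combined parts, then $\chi^\lambda(\mu)$ is divisible by $\ell$. Their main criterion shows, by repeated use of the Murnaghan--Nakayama rule, that several groups of equal parts can each contribute a factor of $\ell$. For Theorem~\ref{thm:main} we need a version of this principle that applies to all virtual characters and that does not lose a single factor of $\ell$.

We first record the zeros that a shortage of hooks produces. For an integer $t\geq 1$, let $\calH_t(\lambda)$ be the number of hooks of $\lambda$ whose length is divisible by $t$, and put
\[
\calP_t(\mu)=\frac1t\sum_{t\mid\mu_i}\mu_i .
\]

\begin{lemma}\label{lem:stanley}
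If $\chi^\lambda(\mu)\neq0$, then $\calP_t(\mu)\leq\calH_t(\lambda)$ for every $t$.
\end{lemma}

Let $w=(w_t)_{t\geq2}$ be a sequence of nonnegative integers, only finitely many of which are nonzero. Call a partition $\mu$ \emph{$w$-admissible} if $\calP_t(\mu)\leq w_t$ for all $t\geq 2$, and set
\[
H(w)=\prod_{\ell\text{ prime}}\ \prod_{k\geq1}\ell^{\,w_{\ell^k}} .
\]
The partition $(1^n)$ is always admissible. If $w_t=\calH_t(\lambda)$, then $H(w)=H_\lambda$, since a hook of length $h$ contributes one factor $\ell$ for each power $\ell^k>1$ dividing $h$.

Our main step shows that, on the admissible classes, congruences impose no constraint beyond the modulus $H(w)$.

\begin{theorem}\label{thm:interpolation}
Let $w$ be as above, and let $f$ be any integer-valued class function on $S_n$. Then there is a virtual character $\psi$ of $S_n$ such that
\[
\psi(\mu)=H(w)f(\mu)
\]
for every $w$-admissible partition $\mu$ of $n$.
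\end{theorem}

Taking $f$ to be the indicator function of the identity gives a virtual character $\psi_w$ with
\begin{equation}\label{eq:psiw}
\psi_w(1)=H(w),\qquad \psi_w(\mu)=0\quad\text{for all $w$-admissible }\mu\neq(1^n).
\end{equation}

\begin{proof}[Deducing Theorem~\ref{thm:main}]
Let $\chi=\chi^\lambda$, and take $w_t=\calH_t(\lambda)$. Suppose that $\mu\neq(1^n)$. If $\mu$ is admissible, then $\psi_w(\mu)=0$ by~\eqref{eq:psiw}. If it is not, then $\chi^\lambda(\mu)=0$ by Lemma~\ref{lem:stanley}. At the identity, $\chi^\lambda(1)\psi_w(1)=(n!/H_\lambda)H_\lambda=n!$. Hence $\chi^\lambda\psi_w=\reg_{S_n}$.
\end{proof}

To prove Theorem~\ref{thm:interpolation}, we use a basis of $R(S_n)$ whose elements are the remainders left over when parts are combined. We show that this basis is compatible with admissibility, and that its denominators are bounded by $H(w)$.

Section~\ref{sec:lemmas} contains the proof of Lemma~\ref{lem:stanley} and a standard lemma on elements of prime power order. The basis is constructed in Section~\ref{sec:witt} and used to prove Theorem~\ref{thm:interpolation} in Section~\ref{sec:interpolation}. Theorems~\ref{thm:weyl} and~\ref{thm:alt} occupy Sections~\ref{sec:weyl} and~\ref{sec:alt}, and the two corollaries are proved in Section~\ref{sec:cor}.

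\section{Two preliminary lemmas}\label{sec:lemmas}

Both lemmas of this section are known, and we include their short proofs.

\begin{proof}[Proof of Lemma~\ref{lem:stanley}]
We use the abacus, as in Section~2.7 of~\cite{JK} or Section~4 of~\cite{PS}. The boundary of the diagram of $\lambda$ is encoded by a sequence $s:\Z\to\{0,1\}$. Hooks correspond to pairs $i<j$ with $s(i)=0$ and $s(j)=1$. Such a hook has length $j-i$, and removing its border strip exchanges $s(i)$ and $s(j)$.

The restrictions of $s$ to the $t$ residue classes modulo $t$ encode $t$ partitions, which form the $t$-quotient of $\lambda$. Their sizes add up to $\calH_t(\lambda)$. Removing a border strip of length $at$ from $\lambda$ removes a border strip of length $a$ from one of these partitions and leaves the others alone. It therefore lowers $\calH_t$ by exactly $a$.

Now evaluate $\chi^\lambda(\mu)$ by the Murnaghan--Nakayama rule, treating first the parts of $\mu$ that are divisible by $t$. If $\chi^\lambda(\mu)\neq0$, then strips of all these lengths can be removed in succession. The partition that remains has $\calH_t(\lambda)-\calP_t(\mu)$ hooks of length divisible by $t$, so this number is nonnegative.
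\end{proof}

\begin{lemma}\label{lem:eta}
Let $\ell$ be a prime, and let $u$ be the largest divisor of $n!$ coprime to $\ell$. The function $\eta_\ell$ that equals $u$ on elements of $\ell$-power order (including the identity), and $0$ elsewhere, is a virtual character of $S_n$.
\end{lemma}

\begin{proof}
By Brauer's characterization of characters (Chapter~8 of~\cite{Isaacs}), it is enough to check that $\eta_\ell$ restricts to a virtual character of every nilpotent subgroup. Write such a subgroup as $P\times Q$, where $P$ is an $\ell$-group and $\ell\nmid|Q|$. The restriction of $\eta_\ell$ is the integer $u/|Q|$ times the character $1_P\times\reg_Q$.
\end{proof}

\section{Symmetric functions and Witt vectors}\label{sec:witt}

\subsection{Virtual characters as symmetric functions}
We refer to Chapter~I of~\cite{Macdonald} for the following facts. Let $\Lambda=\Z[h_1,h_2,\dots]$ be the ring of symmetric functions, and let $\Lambda_n$ be its part of degree $n$. The power sums $p_1,p_2,\dots$ are algebraically independent generators of $\Lambda\otimes\Q$. Write $p_\mu=\prod_ip_{\mu_i}$, and let $z_\mu$ be the order of the centralizer of a permutation of cycle type $\mu$. The map
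\begin{equation}\label{eq:ch}
\theta\longmapsto\sum_{\mu\vdash n}\frac{\theta(\mu)}{z_\mu}\,p_\mu
\end{equation}
identifies $R(S_n)$ with $\Lambda_n$ as an abelian group, and sends $\chi^\lambda$ to the Schur function $s_\lambda$. We make this identification from now on. Products of the $p_m$, or of the $q_m$ below, are taken in $\Lambda$, while products of characters are pointwise.

The Schur functions form an orthonormal $\Z$-basis of $\Lambda_n$, and $\theta(\mu)=\langle\theta,p_\mu\rangle$. In particular, every additive map $\Lambda_n\to\Z$ has the form $\langle\psi,\cdot\,\rangle$ for a unique virtual character $\psi$.

\subsection{The remainders from combining parts}
Define symmetric functions $q_m$, homogeneous of degree $m$, by
\begin{equation}\label{eq:defq}
\prod_{m\geq1}(1-q_mx^m)^{-1}=1+\sum_{m\geq1}h_mx^m ,
\end{equation}
and put $q_\mu=\prod_iq_{\mu_i}$. Comparing coefficients shows that $h_m-q_m$ is a polynomial in $q_1,\dots,q_{m-1}$ with integer coefficients. By induction $\Z[q_1,\dots,q_m]=\Z[h_1,\dots,h_m]$, and so the $q_\mu$ with $\mu\vdash n$ form a $\Z$-basis of $\Lambda_n$.

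The logarithm of the right side of~\eqref{eq:defq} is $\sum_m p_mx^m/m$. Taking the logarithm of the left side as well, we find that
\begin{equation}\label{eq:ghost}
p_m=\sum_{d\mid m}d\,q_d^{\,m/d}.
\end{equation}
Thus $q_1=p_1$, and $p_\ell=p_1^\ell+\ell q_\ell$ for a prime $\ell$. So $q_\ell$ is precisely the remainder in the congruence, used in~\cite{PS}, that combines $\ell$ parts of size $1$ into one part of size $\ell$. The functions $q_{\ell^2},q_{\ell^3},\dots$ are the remainders at the later stages of that process.

\begin{proposition}\label{prop:basis}
As $\mu$ runs over the $w$-admissible partitions of $n$, the $p_\mu$ and the $q_\mu$ span the same vector space over $\Q$. A virtual character of $S_n$ vanishes on all classes that are not $w$-admissible if and only if it is an integer combination of the $q_\mu$ with $\mu$ $w$-admissible.
\end{proposition}

\begin{proof}
Apply~\eqref{eq:ghost} to each factor of $p_\mu$. This writes $p_\mu$ as a combination of terms $q_\nu$, where $\nu$ comes from $\mu$ by breaking each part $m$ into $m/d$ parts equal to some divisor $d$ of $m$. If $t$ divides $d$, then $t$ divides $m$, and so $\calP_t(\nu)\leq\calP_t(\mu)$ for every $t$. Therefore $\nu$ is admissible whenever $\mu$ is. This gives one inclusion between the two spans, and they have the same dimension.

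By~\eqref{eq:ch}, a virtual character vanishes off the admissible classes exactly when it lies in this common span. Its coefficients with respect to the $q_\mu$ are integers, because the $q_\mu$ form a $\Z$-basis of $\Lambda_n$.
\end{proof}

\subsection{Denominators}
Solving~\eqref{eq:ghost} for the $q_m$ introduces denominators. These are controlled by the same quantities $\calP_t$ that define admissibility.

\begin{lemma}\label{lem:denominators}
If $\mu$ is $w$-admissible, then $H(w)q_\mu$ is a polynomial in $p_1,p_2,\dots$ with integer coefficients.
\end{lemma}

\begin{proof}
Fix a prime $\ell$, and let $v$ be the $\ell$-adic valuation. For $F\in\Q[p_1,p_2,\dots]$, let $v(F)$ be the least valuation of a coefficient of $F$, so that $v(FG)\geq v(F)+v(G)$. Put
\[
e(m)=\sum_{k=1}^{v(m)}\frac{m}{\ell^k}.
\]
We claim that $v(q_m)\geq-e(m)$, and argue by induction on $m$. By~\eqref{eq:ghost},
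\begin{equation}\label{eq:recursion}
q_m=\frac{p_m}{m}-\sum_{\substack{d\mid m\\ d<m}}\frac dm\,q_d^{\,m/d}.
\end{equation}
Let $a=v(m)$. Each of the $a$ terms in $e(m)$ is at least $1$, so that $v(p_m/m)=-a\geq-e(m)$. This also settles the case $m=1$. If $d$ is a proper divisor of $m$ and $b=v(d)$, then the inductive hypothesis gives
\[
v\Big(\frac dm\,q_d^{\,m/d}\Big)\geq-(a-b)-\frac md\,e(d)=-(a-b)-\sum_{k=1}^{b}\frac{m}{\ell^k}\geq-e(m),
\]
since each of the $a-b$ remaining terms of $e(m)$ is at least $1$. The claim now follows from~\eqref{eq:recursion}.

Multiplying over the parts of an admissible partition $\mu$, we obtain
\[
v(q_\mu)\geq-\sum_ie(\mu_i)=-\sum_{k\geq1}\calP_{\ell^k}(\mu)\geq-\sum_{k\geq1}w_{\ell^k}=-v(H(w)).
\]
As $\ell$ was arbitrary, the lemma is proved.
\end{proof}

\section{Proof of Theorem~\ref{thm:interpolation}}\label{sec:interpolation}

Let $L:\Lambda_n\otimes\Q\to\Q$ be the linear map with $L(p_\mu)=H(w)f(\mu)$ for all $\mu\vdash n$. Since $f$ takes integer values, Lemma~\ref{lem:denominators} shows that $L(q_\nu)$ is an integer for every admissible $\nu$. The $q_\nu$ form a $\Z$-basis of $\Lambda_n$, so there is a unique virtual character $\psi$ with
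\begin{equation}\label{eq:defpsi}
\langle\psi,q_\nu\rangle=
\begin{cases}
L(q_\nu)&\text{if $\nu$ is $w$-admissible},\\
0&\text{otherwise}.
\end{cases}
\end{equation}
Now let $\mu$ be admissible. By Proposition~\ref{prop:basis}, $p_\mu$ is a linear combination of those $q_\nu$ for which $\nu$ is admissible, and on these $\langle\psi,\cdot\,\rangle$ agrees with $L$. Hence
\[
\psi(\mu)=\langle\psi,p_\mu\rangle=L(p_\mu)=H(w)f(\mu),
\]
which proves the theorem.\qed

\medskip

As an example, take $\lambda=(2,2)$, whose hook lengths are $3,2,2,1$. Here $H(w)=12$, and $(4)$ is the only partition of $4$ that is not admissible. With $f$ the indicator function of the identity, \eqref{eq:defpsi} yields
\[
\psi_w=5\chi^{(4)}-3\chi^{(3,1)}+\chi^{(2,2)}+6\chi^{(2,1,1)}-4\chi^{(1,1,1,1)}.
\]
This takes the value $12$ at the identity, $18$ on the $4$-cycles, and $0$ elsewhere. The character $\chi^{(2,2)}$ has degree $2$ and vanishes on the $4$-cycles, so the product is indeed $\reg_{S_4}$.

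\section{Wreath products and type $D$: Proof of Theorem~\ref{thm:weyl}}\label{sec:weyl}

We begin with two observations. First, let $\alpha^1,\dots,\alpha^r$ be partitions whose sizes $n_1,\dots,n_r$ add up to $n$. Let $\theta$ be the character of $S_n$ induced from $\chi^{\alpha^1}\times\dots\times\chi^{\alpha^r}$, and put
\begin{equation}\label{eq:wsum}
w_t=\calH_t(\alpha^1)+\dots+\calH_t(\alpha^r).
\end{equation}
Then $H(w)=\prod_iH_{\alpha^i}$ and $\theta(1)=n!/H(w)$. If $\theta(\mu)\neq0$, then the parts of $\mu$ can be distributed into partitions $\mu^1,\dots,\mu^r$ with $\chi^{\alpha^i}(\mu^i)\neq0$ for all $i$. By Lemma~\ref{lem:stanley}, $\mu$ is then $w$-admissible. It follows from~\eqref{eq:psiw} that
\begin{equation}\label{eq:young}
\theta\psi_w=\reg_{S_n}.
\end{equation}

Second, suppose that $G$ contains $S_n$, and that a character $\chi$ of $G$ restricts to such a character $\theta$. Then~\eqref{eq:young} gives
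\begin{equation}\label{eq:induce}
\chi\cdot\Ind_{S_n}^G\psi_w=\Ind_{S_n}^G(\theta\psi_w)=\Ind_{S_n}^G\reg_{S_n}=\reg_G .
\end{equation}

\subsection{Wreath products}
Let $A$ be abelian, with linear characters $\varphi_1,\dots,\varphi_r$. Every irreducible character $\chi$ of $A\wr S_n$ is induced from a subgroup $\prod_iA\wr S_{n_i}$, and from a character that on the $i$th factor is
\[
(a_1,\dots,a_{n_i};\sigma)\longmapsto\varphi_i(a_1\cdots a_{n_i})\,\chi^{\alpha^i}(\sigma)
\]
for some $\alpha^i\vdash n_i$ (see Chapter~4 of~\cite{JK}). The product of this subgroup with $S_n$ is the whole group. By Mackey's formula, $\chi$ therefore restricts to the character $\theta$ above, and~\eqref{eq:induce} proves that $K(A\wr S_n)=1$.

\subsection{The Weyl group of type $D_n$}
Let $B_n=\{\pm1\}\wr S_n$. Each cycle of an element $g\in B_n$ has a length $k$ and a sign $\epsilon$, and these data determine the conjugacy class of $g$. Let $D_n$ be the subgroup of elements with an even number of negative cycles. We use the following standard facts (see Appendix~B to Chapter~I of~\cite{Macdonald}, and Chapters~3 and~5 of~\cite{GP}).

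The irreducible characters of $B_n$ are the $\chi^{\alpha,\beta}$ with $|\alpha|+|\beta|=n$. In terms of symmetric functions in two sets of variables $X$ and $Y$, they are given by
\begin{equation}\label{eq:Bn}
\chi^{\alpha,\beta}(g)=\langle s_\alpha(X)s_\beta(Y),\,p_g\rangle,\qquad
p_g=\prod_{\text{cycles of }g}\big(p_k(X)+\epsilon\,p_k(Y)\big).
\end{equation}
If $\alpha\neq\beta$, then $\chi^{\alpha,\beta}$ remains irreducible on $D_n$. The restriction of $\chi^{\alpha,\alpha}$ is a sum of two irreducible characters. Each of them equals $\frac12\chi^{\alpha,\alpha}$, except possibly at elements all of whose cycles are positive and of even length. Every irreducible character of $D_n$ arises in one of these two ways.

Since $S_n\subset D_n$, the case $\alpha\neq\beta$ is covered by~\eqref{eq:induce}. So let $\chi$ be a constituent of the restriction of $\chi^{\alpha,\alpha}$, and put $w_t=2\calH_t(\alpha)$ as in~\eqref{eq:wsum}. We construct a virtual character of $B_n$ that avoids the exceptional elements.

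Write $\psi_w$ as a polynomial in the power sums, and substitute
\[
p_k\longmapsto p_k(X)+(-1)^{k-1}p_k(Y).
\]
This substitution is the comultiplication of $\Lambda$, followed by the involution $s_\beta\mapsto s_{\beta'}$ in the variables $Y$. The result is therefore an integer combination of products $s_\gamma(X)s_\delta(Y)$, and by~\eqref{eq:Bn} it defines a virtual character $\Psi$ of $B_n$. Explicitly,
\[
\Psi(g)=\sum_{\mu\vdash n}\frac{\psi_w(\mu)}{z_\mu}\,\langle p_{g_\mu},p_g\rangle,
\]
where $g_\mu$ has cycle lengths $\mu$, with its odd cycles positive and its even cycles negative. The $p_g$ belonging to different classes are orthogonal, and $\langle p_1(X)+p_1(Y),p_1(X)+p_1(Y)\rangle=2$ gives $\langle p_{g},p_{g}\rangle=2^nn!$ when $g$ is the identity. Hence $\Psi(1)=2^nH(w)$. Moreover, by~\eqref{eq:psiw}, if $g\neq1$ and $\Psi(g)\neq0$, then $g$ is conjugate to $g_\mu$ for some $\mu$ that is not $w$-admissible.

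Suppose that such a $g$ lies in $D_n$. It has no positive cycle of even length, so that $\chi(g)=\frac12\chi^{\alpha,\alpha}(g)$. Expanding the product in~\eqref{eq:Bn} expresses $\chi^{\alpha,\alpha}(g)$ as a signed sum of terms $\chi^\alpha(\mu^1)\chi^\alpha(\mu^2)$, where $\mu^1$ and $\mu^2$ together make up $\mu$. Since $\mu$ is not admissible, all these terms vanish by Lemma~\ref{lem:stanley}. Thus $\chi\Psi$ vanishes on $D_n$ away from the identity, while
\[
\chi(1)\Psi(1)=\frac{n!}{2H(w)}\cdot2^nH(w)=|D_n|.
\]
This completes the proof of Theorem~\ref{thm:weyl}.\qed

\section{Alternating groups: Proof of Theorem~\ref{thm:alt}}\label{sec:alt}

We recall the irreducible characters of $A_n$ from Section~2.5 of~\cite{JK}. If $\lambda$ differs from its conjugate $\lambda'$, then $\chi^\lambda$ remains irreducible on $A_n$. If $\lambda=\lambda'$, then it splits as $\chi^\lambda_++\chi^\lambda_-$. These two constituents equal $\frac12\chi^\lambda$ except on one cycle type, which is formed by the diagonal hook lengths of $\lambda$. This cycle type has distinct odd parts, and $\chi^\lambda$ takes the value $\pm1$ on it.

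\subsection{The upper bound}
Every irreducible character of $A_n$ divides the restriction of some $\chi^\lambda$, or is one of the $\chi^\lambda_\pm$. Let $\chi^\lambda\psi=\reg_{S_n}$, as in Theorem~\ref{thm:main}. Restricting to $A_n$ gives $\chi^\lambda\psi=2\reg_{A_n}$, which suffices when $\lambda\neq\lambda'$. When $\lambda=\lambda'$, the description above shows that $\chi^\lambda_\pm$ vanishes wherever $\chi^\lambda$ does. Since $\chi^\lambda_\pm(1)=\frac12\chi^\lambda(1)$, it follows that $\chi^\lambda_\pm\psi=\reg_{A_n}$. Hence $K(A_n)\leq2$.

\subsection{An infinite family with index $2$}
Let $\delta_k=(k,k-1,\dots,1)$, and let $n=12+k(k+1)/2$. A partition is determined by its $2$-core and its $2$-quotient $(\alpha,\beta)$, and these can be chosen freely. The conjugate partition has the conjugate core and the quotient $(\beta',\alpha')$. The hooks of length $2h$ correspond to the hooks of length $h$ in $\alpha$ and $\beta$ (see Section~2.7 of~\cite{JK}).

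Let $\lambda$ and $\nu$ be the partitions of $n$ with $2$-core $\delta_k$ and with $2$-quotients $(\delta_3,\emptyset)$ and $(\delta_2,\delta_2)$, respectively. Then $\lambda\neq\lambda'$ and $\nu=\nu'$. All hooks of a staircase have odd length, so both $\lambda$ and $\nu$ have $\calH_2=6$ and $\calH_4=0$. This has two consequences:
\begin{enumerate}[(i)]
\item $H_\lambda$ and $H_\nu$ are both odd multiples of $2^6$;
\item by Lemma~\ref{lem:stanley}, among elements of $2$-power order, $\chi^\lambda$ and $\chi^\nu$ can be nonzero only on the cycle types $\mu_b=(2^b,1^{n-2b})$ with $0\leq b\leq6$.
\end{enumerate}

We claim that $\chi^\lambda(\mu_b)\neq0$ for $b=0,2,4,6$. Let $\eta_2$ and $u$ be as in Lemma~\ref{lem:eta}. By (ii), the virtual character $\eta_2\chi^\lambda$ is supported on $\mu_0,\dots,\mu_6$. These are the admissible partitions for the sequence with $w_2=6$ and $w_t=0$ for $t\geq3$. Since $q_1=p_1$ and $q_2=(p_2-p_1^2)/2$, Proposition~\ref{prop:basis} gives integers $a_0,\dots,a_6$ with
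\[
\eta_2\chi^\lambda=\sum_{i=0}^6a_i\,p_1^{\,n-2i}\Big(\frac{p_2-p_1^2}{2}\Big)^i .
\]
Multiply by $2^6$, and compare the coefficients of $p_{\mu_b}$ using~\eqref{eq:ch}. We obtain
\begin{equation}\label{eq:parity}
\frac{2^6u\,\chi^\lambda(\mu_b)}{z_{\mu_b}}=\sum_{i=b}^6(-1)^{i-b}\,2^{6-i}\binom ib a_i\equiv\binom6b a_6\pmod 2 .
\end{equation}
For $b=0$ the left side is $2^6u/H_\lambda$, which is odd by (i). So $a_6$ is odd. For $b=0,2,4,6$ the binomial coefficients in~\eqref{eq:parity} are $1,15,15,1$, and the claim follows.

Now consider the virtual character $\theta=\eta_2\chi^\nu_+$ of $A_n$. The exceptional cycle type of $\nu$ has odd order greater than $1$, so that $\theta=\frac12\eta_2\chi^\nu$ on $A_n$. By (ii), $\theta$ is supported on the even permutations among $\mu_0,\dots,\mu_6$, namely $\mu_0,\mu_2,\mu_4$ and $\mu_6$.

Suppose that $\chi^\lambda\psi=\reg_{A_n}$ for some $\psi\in R(A_n)$. Then $\psi(1)=H_\lambda/2$, and by the claim $\psi$ vanishes on $\mu_2$, $\mu_4$ and $\mu_6$. Thus $\theta\psi$ is supported on the identity, and its inner product with the trivial character of $A_n$ is
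\[
\frac{\theta(1)\psi(1)}{|A_n|}=\frac{u\,n!}{2H_\nu}\cdot\frac{H_\lambda}{2}\cdot\frac{2}{n!}=\frac{uH_\lambda}{2H_\nu}.
\]
By (i) this is not an integer, which is a contradiction. So the irreducible character $\chi^\lambda$ of $A_n$ does not divide $\reg_{A_n}$, and $K(A_n)=2$.\qed

\section{Proofs of Corollaries~\ref{cor:zeros} and~\ref{cor:lcm}}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:zeros}]
Let $\chi\psi=\reg_{S_n}$, and let $\eta_\ell$ and $u$ be as in Lemma~\ref{lem:eta}. If $g\neq1$ has $\ell$-power order, then either $\psi(g)=0$, or else $\chi(g)=0$ and hence $\theta(g)=0$. The virtual character $\eta_\ell\theta\psi$ is therefore supported on the identity. Its inner product with the trivial character is
\[
\frac{u\,\theta(1)\psi(1)}{n!}=\frac{u\,\theta(1)}{\chi(1)} .
\]
This is an integer, and $u$ is coprime to $\ell$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lcm}]
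The condition $n=y^2=k(k+1)/2$ is the Pell equation $(2k+1)^2-8y^2=1$, so it holds for infinitely many $n$.

For such an $n$ and every $t\geq2$, there is a partition $\lambda$ of $n$ with $\calH_t(\lambda)=0$. For $t\geq4$ such a partition exists for all $n$, by a theorem of Granville and Ono~\cite{GO}; this is what reduces the question to $t=2$ and $t=3$ in~\cite{Duro2,DHLO}. For $t=2$ take $\delta_k$. For $t=3$ take $(2y-1,2y-3,\dots,1)$, which has size $y^2$. Its first-column hook lengths are $1,4,\dots,3y-2$, so no bead on its abacus can be moved down by a multiple of $3$, and $\calH_3=0$.

Any cycle type $\mu\neq(1^n)$ has a part $t\geq2$. By Lemma~\ref{lem:stanley}, the corresponding character $\chi^\lambda$ vanishes at $\mu$. This proves the first assertion.

It follows that a virtual character divisible by every irreducible character is supported on the identity. Taking its inner product with the trivial character shows that it is an integer multiple of $\reg_{S_n}$. The converse is Theorem~\ref{thm:main}.
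\end{proof}

\begin{thebibliography}{99}

\bibitem{DHLO} C. Defant, S. Hariharan, K. Lau, and K. Ono. Zero-free columns in the character tables of symmetric groups. arXiv:2608.27718, 2026.

\bibitem{GP} M. Geck and G. Pfeiffer. \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}. Oxford University Press, 2000.

\bibitem{GLM} E. Giannelli, S. Law, and E. McDowell. Degrees and prime power order zeros of characters of symmetric and alternating groups. Preprint, 2025.

\bibitem{GO} A. Granville and K. Ono. Defect zero $p$-blocks for finite simple groups. \emph{Trans. Amer. Math. Soc.}, 348:331--347, 1996.

\bibitem{HM} N. Harman and J. Mundinger. Higher congruences in character tables. arXiv:2402.02312, 2024.

\bibitem{Isaacs} I. M. Isaacs. \emph{Character theory of finite groups}. Academic Press, 1976.

\bibitem{JK} G. James and A. Kerber. \emph{The representation theory of the symmetric group}. Addison-Wesley, 1981.

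\bibitem{Knutson} D. Knutson. \emph{$\lambda$-rings and the representation theory of the symmetric group}. Lecture Notes in Mathematics 308, Springer, 1973.

\bibitem{Macdonald} I. G. Macdonald. \emph{Symmetric functions and Hall polynomials}. Second edition, Oxford University Press, 1995.

\bibitem{Duro1} D. Mart\'in Duro. The Knutson index on character rings. Preprint.

\bibitem{Duro2} D. Mart\'in Duro. The generalised Knutson index. Preprint.

\bibitem{PS} S. Peluse and K. Soundararajan. Divisibility of character values of the symmetric group by prime powers. \emph{Algebra Number Theory}, 19:365--382, 2025.

\bibitem{PSzeros} S. Peluse and K. Soundararajan. Zeros in the character table of the symmetric group. arXiv:2603.28510, 2026.

\bibitem{Reutenauer} C. Reutenauer. On symmetric functions related to Witt vectors and the free Lie algebra. \emph{Adv. Math.}, 110:234--246, 1995.

\end{thebibliography}

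\end{document}
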